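# The Odds of Breaking Even

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Markov chains whose transitions carry vectors of non-negative integer costs, and ask whether the total cost satisfies a Boolean combination of linear inequalities with probability at least a given threshold. Haase, Kiefer and Lohrey left open whether such probabilities can be computed exactly. We show that, up to powers of $\pi$, they are precisely the non-negative periods of Kontsevich and Zagier. The correspondence is effective. Hence the threshold problem is decidable if and only if equality of periods is decidable, and this holds already for chains with four control states. For costs of dimension at most three we prove decidability unconditionally.

## 1 Introduction

Whoever plans a project with uncertain steps wants to know whether the money will last. If the project is modelled by a Markov chain with costs on its transitions, this is a question such as:

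> (I) *Does the total cost stay below one million with probability $\ge 0.9$?*

Haase and Kiefer [7] studied such questions under the name *cost problem*. They showed that the problem is hard for PP and PosSLP and lies in PSPACE. Decidability is never in doubt here, since one can record the cost in the state until it exceeds the budget.

Often, however, the budget is earned along the way. A transition then carries an income as well as one or more expenses, and one asks:

> (II) *Does the income cover the expenses with probability $\ge 0.9$?*
>
> (III) *With probability $\ge 0.9$, does the use of each of several resources stay within the allowance that has been earned?*

Now there is no point at which one can stop recording the cost. Consider a loop that earns one unit with probability $1/4$, spends one unit with probability $1/4$, and is left with probability $1/2$. It breaks even with probability $(1+1/\sqrt3)/2$, which is not a reachability probability of any finite chain with rational data.

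Haase, Kiefer and Lohrey [8] showed how to approximate such probabilities, and placed a restricted decision problem in the counting hierarchy. They left open whether the probabilities can be computed exactly. Approximation does not answer (III), as it never recognises that the probability equals the threshold.

We show that this obstacle is the same as the one in an old problem of geometry and number theory:

> (IV) *Do two bounded sets, defined by polynomial inequalities with rational coefficients, have the same volume?*

Differences of such volumes are called *periods*. They include $\pi$, $\log 2$ and $\zeta(3)$. Kontsevich and Zagier [13] asked for an algorithm that decides whether two periods are equal, and to the best of our knowledge none has been found.

**Our contribution.** We determine which numbers occur as probabilities in the multi-dimensional cost problem, and what it takes to compare them with a threshold.

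- Every such probability has the form $\omega/\pi^n$ for a period $\omega$. Conversely, for every period $\omega>0$ and all large $n$, the number $\omega/\pi^n$ is such a probability.
- The cost problem is decidable if and only if (IV) is. This holds already for questions of the form (III) about chains with four control states.
- In dimension $r+1$, the probabilities are exactly the numbers in $[0,1]$ that are constant terms of rational functions in $r$ variables. From this we derive that the cost problem is decidable up to dimension three.

We do not settle decidability from dimension four on. Our reductions are computable, but we claim no complexity bounds for them.

The main difficulty is to get from volumes to chains. A chain yields only integrals of analytic functions over a torus, whereas the sets in (IV) have boundaries and singularities. We show that boundaries can be removed at the price of factors of $\pi$, which do not affect signs.

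**Related Work.** The work closest to ours is [7,8]. The sign problems for arithmetic circuits that underlie (I) were recently placed in $\mathrm{BPP}^{\mathrm{PP}}$ by Meiburg [14]. Several other problems on Markov chains and Markov decision processes are hard for the Positivity problem of linear recurrences [1,15]. Our result concerns a different number-theoretic problem and needs no non-determinism. Flajolet, Pelletier and Soria [6] realise particular constants, such as $1/\pi$, as success probabilities of simple random machines.

That sums of coefficients of rational series lead to periods is classical, see e.g. [4]. We are not aware of an earlier proof of the converse. We use the following known ideas.

- Ayoub [2] represents periods as integrals of algebraic functions over cubes. Proposition 8 is an effective variant with rational integrands. Like the comparison theorems in [10,18,19], it rests on resolution of singularities.
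- The map of degree one in Proposition 7 is familiar from the lattice model of Qi, Wu and Zhang [16].
- Decidability in dimension three uses the algorithm of Sertöz, Ouaknine and Worrell [17], which builds on work of Huber and Wüstholz [11].

## 2 Preliminaries

Let $\mathbb N$ contain $0$. The expression $[E]$ is $1$ if $E$ holds and $0$ otherwise. Vectors are compared componentwise.

**Cost Chains.** A *cost chain of dimension $d$* is a tuple $\mathcal C=(Q,q_0,t,\Delta)$. Here $Q$ is a finite set of control states, $q_0$ is the initial state and $t$ is the target. Each $\Delta(q)$ is a finitely supported distribution on $Q\times\mathbb N^d$ with rational probabilities. From $q$, the chain moves to $q'$ and incurs cost $k$ with probability $\Delta(q)(q',k)$.

We assume that $\Delta(t)(t,0)=1$ and that $t$ is reached almost surely from every control state. The random vector $K\in\mathbb N^d$ is the total cost of a run.

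**The cost problem.** A *cost formula* $\varphi$ is a Boolean combination of linear inequalities with integer coefficients. Given $\mathcal C$, $\varphi$ and a rational $\tau$, the *cost problem* asks whether $\mathcal P(K\models\varphi)\ge\tau$. In dimension $r+1$ we number the coordinates from $0$ and define the *break-even formula*
$$\varphi_r\ :=\ x_1\le x_0\ \wedge\ \dots\ \wedge\ x_r\le x_0 .$$

The model also covers costs of both signs. For a large constant $L$, replace each cost $w\in\mathbb Z^r$ incurred before the target is reached by
$$(L,\ L+w_1,\ \dots,\ L+w_r)\in\mathbb N^{r+1}. \tag{1}$$
Then the total of the $j$-th signed cost is $K_j-K_0$.

**Periods.** A set is *semialgebraic* if it is defined by a Boolean combination of polynomial inequalities with rational coefficients. We freely use quantifier elimination and decidability for the first-order theory of the reals [3].

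A *period* is a number $\omega=\operatorname{vol}X-\operatorname{vol}Y$, given by bounded semialgebraic sets $X$ and $Y$. This agrees with the definition of real periods in [13], and the translation is effective [18,19]. The problem PosPeriod asks whether $\omega\ge0$. Volumes can be approximated to any precision, so PosPeriod is decidable if and only if (IV) is.

**Constant Terms.** Let $\mathbb T$ be the complex unit circle. Laurent polynomials have rational coefficients, and $\|A\|$ is the sum of the absolute values of the coefficients of $A$.

A function in $z_1,\dots,z_r$ is *toric* if it is given as a quotient $R=A/B$ of Laurent polynomials where $B$ has no zero on $\mathbb T^r$. Its *constant term* $\operatorname{CT}(R)$ is its average over $\mathbb T^r$, which is real. Let $\mathrm{CT}_r$ be the set of these numbers. It is a $\mathbb Q$-vector space, with $\mathrm{CT}_r\subseteq\mathrm{CT}_{r+1}$ and $\mathrm{CT}_r\cdot\mathrm{CT}_s\subseteq\mathrm{CT}_{r+s}$.

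A Laurent polynomial is *even* if it is invariant under each substitution $z_j\mapsto1/z_j$. With $z_j=e^{i\theta_j}$, the even Laurent polynomials are the polynomials in the $\cos\theta_j$. The following normal form is a version of Wiener's lemma.

**Lemma 1.** *Given a toric $R$ in $r\ge1$ variables, one can compute even Laurent polynomials $A,F$ with $\|F\|<1$ and $\operatorname{CT}(R)=\operatorname{CT}\big(A/(1-F)\big)$.*

*Proof.* Average $R$ over the $2^r$ substitutions that invert a subset of the variables. This preserves the constant term. Write the result as $A_1/B$, where $B$ is the product of the $2^r$ denominators. Then $A_1$ and $B$ are even. On $\mathbb T^r$ the factors of $B$ come in conjugate pairs, so $B>0$ there.

Scale $A_1$ and $B$ so that $\|B\|\le1$. Then $f:=1-B$ maps $\mathbb T^r$ into $[0,\vartheta]$ for some $\vartheta<1$. The power $f^m$ has $O(m^r)$ coefficients, each of absolute value at most $\vartheta^m$. So by trying $m=1,2,\dots$ we find an $m$ with $\|f^m\|<1$. Take $F=f^m$ and $A=A_1(1+f+\dots+f^{m-1})$. ∎

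## 3 Constant Terms

In this section we characterise the probabilities that occur in each dimension.

**Theorem 2.** *Let $r\ge1$. A number in $[0,1]$ has the form $\mathcal P(K\models\varphi)$ in dimension $r+1$ if and only if it belongs to $\mathrm{CT}_r$. Four control states and the formula $\varphi_r$ suffice.*

**From Chains to Constant Terms.** A direct use of generating functions needs one variable per dimension. We save one variable by inclusion–exclusion, in the manner of the Brianchon–Gram relation.

**Proposition 3.** *Given a cost chain of dimension $d$ and a cost formula $\varphi$, one can compute a toric $R$ in $d-1$ variables with $\operatorname{CT}(R)=\mathcal P(K\models\varphi)$.*

*Proof.* Every Presburger-definable subset of $\mathbb N^d$ is a finite disjoint union of sets
$$\Lambda=a+\mathbb Nb_1+\dots+\mathbb Nb_k$$
with $a\in\mathbb N^d$ and linearly independent $b_1,\dots,b_k\in\mathbb N^d$ [5,12]. Since Presburger arithmetic is decidable, such a decomposition can be found by enumeration. So it suffices to treat $\mathcal P(K\in\Lambda)$.

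Extend $b_1,\dots,b_k$ by integer vectors to a basis of $\mathbb Q^d$. Let $m_1(x),\dots,m_d(x)$ be the coordinates of $x-a$ in this basis, and let $\Gamma=a+\mathbb Zb_1+\dots+\mathbb Zb_d$. Then
$$[x\in\Lambda]=\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}\,[x\in\Gamma]\,\prod_{i\in I}[m_i(x)\le-1]\,\prod_{i>k}[m_i(x)=0].$$

The term with $I=\{1,\dots,k\}$ vanishes unless $x\le a$. Its expectation at $x=K$ is rational, and can be computed from the finite chain that records the cost as long as it is at most $a$.

Every other term imposes $x\in\Gamma$ and $r\le d-1$ further conditions. After clearing denominators, the $j$-th condition reads $\ell_j(x)\le c_j$ or $\ell_j(x)=c_j$, with an integer linear form $\ell_j$ and $c_j\in\mathbb Z$. Put $\ell=(\ell_1,\dots,\ell_r)$.

Membership in $\Gamma$ depends only on $x$ modulo $|\det(b_1,\dots,b_d)|$, so we record this residue in the control state. For non-target states $q,q'$ of the resulting chain let
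$$M(z)_{q,q'}=\sum_{x\in\mathbb N^d}\Delta(q)(q',x)\,z^{\ell(x)} .$$
Let $u(z)_q$ be the analogous sum over those transitions from $q$ to the target that make the total cost lie in $\Gamma$. We may assume $q_0\ne t$.

The matrix $M(1,\dots,1)$ has spectral radius less than $1$. By continuity we can find a rational $\varrho\in(0,1)$ for which the same is true of $M(\varrho,\dots,\varrho)$. This matrix dominates $|M(z)|$ entrywise whenever all $|z_j|=\varrho$. For such $z$ we thus have $\det(\mathrm{Id}-M(z))\ne0$ and, with absolute convergence,
$$\big((\mathrm{Id}-M(z))^{-1}u(z)\big)_{q_0}=\sum_{v\in\mathbb Z^r}\mathcal P\big(K\in\Gamma,\ \ell(K)=v\big)\,z^v .$$

Multiply this function by $z_j^{-c_j}$ for each equation, and by $z_j^{-c_j}/(1-z_j)$ for each inequality. The coefficient of $z^0$ in the product is the probability that all conditions hold. Substituting $\varrho z$ for $z$ gives a toric function with that constant term. The signed sum of all terms is the required $R$. ∎

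**From Constant Terms to Chains.** The series $A/(1-F)$ has coefficients of both signs. As is usual, we store the sign in the control state. The new step is to read off the signed weight of a single point from the probability of an orthant. We do so by breaking ties with correlated random signs.

**Proposition 4.** *Given a toric $R$ in $r\ge1$ variables, one can compute a rational $\kappa>0$ and a cost chain of dimension $r+1$ with four control states such that*
$$\mathcal P(K\models\varphi_r)=2^{-r}\big(1+\kappa\operatorname{CT}(R)\big).$$
*If $R=A/(1-F)$ is as in Lemma 1 and $A\neq0$, one can take $\kappa=(1-\|F\|)/\|A\|$.*

*Proof.* Apply Lemma 1. If $A=0$, use $A=z_1+1/z_1$ and $F=0$ instead. Write $A=\sum a_vz^v$ and $F=\sum f_vz^v$, and let $\kappa$ be as stated. We generate a sign $\sigma$ and vectors $S,\eta\in\mathbb Z^r$ as follows.

1. With probability $|a_v|/\|A\|$, set $S=v$ and $\sigma=\operatorname{sgn}a_v$.
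2. With probability $|f_v|$, add $v$ to $S$, multiply $\sigma$ by $\operatorname{sgn}f_v$, and repeat this step. With probability $1-\|F\|$, go on to step 3.
3. Choose $\eta\in\{\pm1\}^r$ uniformly subject to $\eta_1\cdots\eta_r=\sigma$.

Summing over the number of repetitions gives $\mathbb E(\sigma z^S)=\kappa A/(1-F)$ on $\mathbb T^r$. Hence
$$\mathbb E\big(\sigma\cdot[S=0]\big)=\kappa\operatorname{CT}(R).$$

Let $W=2S-\eta$. Then $W_j\le0$ holds if and only if either $S_j<0$, or $S_j=0$ and $\eta_j=1$. Since $A$ and $F$ are even, the law of $(\sigma,S,\eta)$ is invariant under negating any coordinate of $S$. Averaging over these $2^r$ symmetries yields
$$\mathcal P(W\le0)=\mathbb E\prod_{j=1}^r\frac{1+\eta_j[S_j=0]}2 .$$
Given $(\sigma,S)$, the product of the $\eta_j$ over a non-empty proper subset of the indices has mean $0$. The product over all indices is $\sigma$. Expanding, we obtain
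$$\mathcal P(W\le0)=2^{-r}\big(1+\mathbb E(\sigma\cdot[S=0])\big).$$

The process is a chain with control states $q_0,q_+,q_-,t$, where $q_\pm$ stores $\sigma$. Its transitions change $W$ by $2v$ or by $-\eta$. After the translation (1), the event $W\le0$ is the event $K\models\varphi_r$. ∎

*Proof of Theorem 2.* One direction is Proposition 3. For the other, let $\gamma=\operatorname{CT}(A/(1-F))\in[0,1]$, with $A,F$ as in Lemma 1. From $q_0$ a chain can *win* at once by moving to $t$ with cost $0$, or *lose* at once by moving there with cost $(0,1,\dots,1)$. This realises every rational $\gamma$.

So let $\gamma$ be irrational. Then $0<\gamma<1$ and $A,F\ne0$. For every $m$,
$$\frac A{1-F}=A(1+F+\dots+F^{m-1})+\frac{AF^m}{1-F}.$$
The first summand has a rational constant term $\gamma_m$. Proposition 4, applied to the second, gives a chain with success probability $p_m$ and a constant $\kappa_m=(1-\|F\|)/\|AF^m\|$ such that
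$$\gamma=\Big(\gamma_m-\frac1{\kappa_m}\Big)+\frac{2^r}{\kappa_m}\,p_m .$$

We have $\kappa_m\to\infty$, and hence $\gamma_m\to\gamma$. So for large $m$ the weights $\gamma_m-1/\kappa_m$ and $2^r/\kappa_m$ are positive and have sum less than $1$. In $q_0$, win at once with the first weight, behave like the chain for $p_m$ with the second, and lose at once otherwise. ∎

## 4 Periods

We now prove our main result.

**Theorem 5.** *The cost problem and PosPeriod are many-one inter-reducible. More precisely:*

*(a) Given a cost chain of dimension $d$, a cost formula $\varphi$ and a rational $\tau$, one can compute a period $\omega$ with $\mathcal P(K\models\varphi)-\tau=\omega/\pi^{d-1}$.*

*(b) Given a period $\omega$, one can compute $r,n\in\mathbb N$, a rational $c>0$ and a cost chain with four control states such that $\mathcal P(K\models\varphi_r)=2^{-r}+c\,\omega/\pi^n$.*

*(c) If $\omega>0$ is a period and $n$ is large enough, then $\omega/\pi^n=\mathcal P(K\models\varphi_r)$ for some $r$ and some cost chain with four control states.*

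By Section 3 it remains to compare constant terms with periods. One direction is a change of variables.

**Proposition 6.** *Given a toric $R$ in $r$ variables, one can compute a period equal to $\pi^r\operatorname{CT}(R)$.*

*Proof.* For $r=0$ the number is rational. Otherwise, by Lemma 1, we may assume $R=\widetilde R(\cos\theta_1,\dots,\cos\theta_r)$, where the denominator of $\widetilde R$ has no zero on $[-1,1]^r$. Then $\pi^r\operatorname{CT}(R)$ is the integral of this function over $[0,\pi]^r$.

Split each interval at $\pi/2$, and substitute $\cos\theta=\pm y(u)$ with $y(u)=(1-u^2)/(1+u^2)$. We get
$$\pi^r\operatorname{CT}(R)=\int_{[0,1]^r}\ \sum_{\epsilon\in\{\pm1\}^r}\widetilde R\big(\epsilon_1y(u_1),\dots,\epsilon_ry(u_r)\big)\prod_{j=1}^r\frac{2}{1+u_j^2}\ du. \tag{2}$$
The integrand $g$ is rational and bounded. So the integral is the difference of the volumes of the bounded sets $\{(u,v):0<v<g(u)\}$ and $\{(u,v):g(u)<v<0\}$, where $u$ ranges over $[0,1]^r$. ∎

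**Cube Integrals.** For the other direction we use an intermediate notion. A *cube integral* is a number $\int_{[-1,1]^n}g(x)\,dx$, where $g\in\mathbb Q(x_1,\dots,x_n)$ is given with a denominator that has no zero on the closed cube.

Cube integrals are effectively closed under products. They are also closed under rational linear combinations, as one can add dummy variables. They include $\pi=\int_{-1}^12\,dx/(1+x^2)$.

Substituting $x=\cos\theta$ does not turn a cube integral into a constant term, because the Jacobian $|\sin\theta|$ is not analytic. We therefore first replace each interval by a sphere, which has no boundary, and then wrap a torus around that sphere.

We write $\operatorname{avg}$ for averages over angles in $[0,2\pi]$, and use the standard integral
$$\operatorname{avg}_u\ \frac1{a\cos^2u+b\sin^2u}=\frac1{\sqrt{ab}}\qquad(a,b>0). \tag{3}$$

**Proposition 7.** *Given a cube integral $I$ in $n$ variables, one can compute a toric $R$ in $3n$ variables with $\operatorname{CT}(R)=I/\pi^n$.*

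*Proof.* For angles $s,t$ put
$$c=\cos s+\cos t-1,\qquad w=1-(1-\cos s)(1-\cos t),\qquad N=3-2w,$$
and let $V=(\sin s,\sin t,c)$. Direct expansion gives
$$|V|^2=N\ge1\qquad\text{and}\qquad\det(V,\partial_sV,\partial_tV)=w .$$
So $V/\sqrt N$ is a smooth map from the two-dimensional torus to the unit sphere. It pulls the area form back to $wN^{-3/2}\,ds\wedge dt$.

This map has degree one. Indeed, a preimage of $(0,0,1)$ must satisfy $\sin s=\sin t=0$ and $c>0$. The only such point is $(0,0)$, and there $w=1>0$.

By Archimedes' theorem, the integral of a function of the height over the unit sphere is $2\pi$ times its integral over $[-1,1]$. Hence, for every smooth $H$ on $[0,1]$,
$$\int_0^{2\pi}\!\!\int_0^{2\pi}H(c^2/N)\,wN^{-3/2}\,ds\,dt=2\pi\int_{-1}^1H(x^2)\,dx .$$
We remove the square root by (3). Define
$$\xi=\frac{c^2}N,\qquad J=\frac{2w}{N\,(N\cos^2u+\sin^2u)} .$$
These are toric functions of $e^{is},e^{it},e^{iu}$, and $\xi$ takes values in $[0,1]$. The previous identity becomes
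$$\operatorname{avg}_{s,t,u}\ H(\xi)\,J=\frac1\pi\int_{-1}^1H(x^2)\,dx. \tag{4}$$

Now average the integrand of $I$ over all sign changes of its variables, which preserves $I$. The result is $h(x_1^2,\dots,x_n^2)$ for a rational function $h$ whose denominator has no zero on $[0,1]^n$. Take $n$ copies $(\xi_j,J_j)$ of $(\xi,J)$ in disjoint variables, and put
$$R=h(\xi_1,\dots,\xi_n)\,J_1\cdots J_n .$$
This function is toric. Applying (4) to one copy after another gives $\operatorname{CT}(R)=I/\pi^n$. ∎

For instance, the integrands $1/2$ and $1/(3+x)$ show that $1/\pi$ and $(\log2)/\pi$ lie in $\mathrm{CT}_3$. By Theorem 2, both are break-even probabilities in dimension four.

**Proposition 8.** *Given a period $\omega$, one can compute $a\in\mathbb N$ and a cube integral equal to $\pi^a\omega$.*

The complete proof is in Appendix A. It has three steps. Resolution of singularities cuts a semialgebraic set into projections of smooth pieces with transversal boundaries. Replacing each boundary condition $f\ge0$ by an equation $u^2+v^2=f$ then gives a compact manifold without boundary. Finally, a residue formula moves the integral to an open subset of $\mathbb C^N$, where the cycle of integration can be made piecewise affine.

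*Proof of Theorem 5.* For (a), take $R$ from Proposition 3 and apply Proposition 6 to $R-\tau$.

Given a period $\omega$, Propositions 8 and 7 yield a toric function whose constant term is $\omega$ times an integer power of $\pi$. Since $1/\pi\in\mathrm{CT}_3$, we can compute one with constant term $\omega/\pi^n$ for every large enough $n$. Now (b) follows from Proposition 4, and (c) from Theorem 2.

Part (a) reduces the cost problem to PosPeriod. Part (b), with threshold $2^{-r}$, gives the converse reduction. ∎

## 5 Low Dimensions

**Dimension at Most Three.** A *1-period* is the integral of an algebraic function of one variable along a path, where the function and the endpoints are defined over the algebraic numbers. Sertöz, Ouaknine and Worrell [17] give an algorithm that takes finitely many 1-periods and computes all linear relations among them with algebraic coefficients. In particular, it decides whether a 1-period is zero.

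**Theorem 9.** *In dimension two, the probabilities $\mathcal P(K\models\varphi)$ are exactly the algebraic numbers in $[0,1]$. In dimension at most three, the cost problem is decidable, and one can also decide whether $\mathcal P(K\models\varphi)$ is rational.*

*Proof.* By the residue theorem, all elements of $\mathrm{CT}_1$ are algebraic. Conversely, let $\alpha$ be real algebraic with minimal polynomial $P$. Choose rationals $c,\varrho$ such that the disc $|x-c|\le\varrho$ has $\alpha$ in its interior and contains no other root of $P$. With $x=c+\varrho z$, the residue theorem gives $\alpha=\operatorname{CT}\big(\varrho z\cdot xP'(x)/P(x)\big)$. The first claim now follows from Theorem 2.

Let the dimension be at most three, and let $p=\mathcal P(K\models\varphi)$. By Proposition 3 and Lemma 1, $p$ is the average of $\widetilde R(\cos s,\cos\theta)$ for a rational function $\widetilde R$ whose denominator has no zero on $[-1,1]^2$. Put
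$$H(x)=\operatorname{avg}_\theta\ \widetilde R(x,\cos\theta).$$
This function is analytic on a neighbourhood of $[-1,1]$.

The value $H(x)$ is the sum of the residues inside the unit disc of $z\mapsto\widetilde R\big(x,(z+1/z)/2\big)/z$. The degree of this function is bounded independently of $x$. So we can define the graph of $H$ by a first-order formula that quantifies over the poles and the coefficients of the partial fraction decomposition. By quantifier elimination, $H$ is a branch of an algebraic function over $\mathbb Q$, and we can compute it.

The substitution from (2) gives
$$\pi p=\int_0^1\big(H(y(u))+H(-y(u))\big)\,\frac{2\,du}{1+u^2}.$$
Thus $\pi p$ is a 1-period, and so is $\pi=\int_0^14\,du/(1+u^2)$. The algorithm of [17] computes their linear relations. So it decides whether $p$ is algebraic, and computes $p$ in that case. This settles whether $p$ is rational and whether $p=\tau$. If $p\ne\tau$, numerical approximation determines which is larger. ∎

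**Dimension Four.** In the next dimension, quadratic relations among 1-periods appear. For rational $k\in(0,1)$, consider the complete elliptic integral
$$I(k)=\int_0^{\pi/2}\frac{ds}{\sqrt{1-k\sin^2s}} .$$

**Proposition 10.** *Deciding whether $c_0\pi^2+\sum_{j=1}^mc_j\,I(k_j)\,I(l_j)\ge0$, for given rationals $c_j$ and rationals $k_j,l_j\in(0,1)$, reduces to the cost problem in dimension four.*

*Proof.* By (3),
$$\frac{4\,I(k)I(l)}{\pi^2}=\operatorname{avg}_{s,t,u}\ \frac1{(1-k\sin^2s)\cos^2u+(1-l\sin^2t)\sin^2u}.$$
So the given expression, divided by $\pi^2$, is a constant term in three variables. Apply Proposition 4. ∎

We know of no algorithm for this problem.

## 6 Conclusions and Open Problems

Exact analysis of finite Markov chains with several costs is the same algorithmic problem as the comparison of periods. A decision procedure would, for example, decide equations $\log a\cdot\log b=\log c\cdot\log d$ in positive rationals, which are the subject of the four exponentials conjecture. Undecidability is not to be expected either. Kontsevich and Zagier [13] conjecture that every equality between periods has a finite derivation by elementary rules of integration, and this would make equality decidable.

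Dimension four is the first case left open. We also do not know whether some fixed dimension is as hard as the general problem. In dimensions two and three, the complexity remains to be determined. Finally, the powers of $\pi$ in Theorem 5(c) can be dropped for all periods in $(0,1)$ if and only if $\pi$ is itself a constant term. We expect that it is not.

## A Proofs of Section 4

Here we prove Proposition 8. All polynomials have rational coefficients unless stated otherwise.

### A.1 Cutting a Set into Smooth Pieces

Let $x\in\mathbb R^n$ and $y\in\mathbb R^c$ with $n,c\ge1$. For tuples $P=(P_1,\dots,P_c)$ and $f=(f_1,\dots,f_k)$ of polynomials in $(x,y)$, put
$$S=\{P=0,\ \text{all }f_j\ge0\},\qquad S^\circ=\{P=0,\ \text{all }f_j>0\},\qquad D=\det(\partial P/\partial y).$$
We call $(P,f)$ a *patch* if the following two conditions hold.

- **(P1)** The set $S$ is compact. At each of its points, the gradients of $P_1,\dots,P_c$ and of those $f_j$ that vanish there are linearly independent.
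- **(P2)** On $S^\circ$ we have $D>0$, and the projection $(x,y)\mapsto x$ is injective.

The *shadow* of the patch is the projection of $S^\circ$.

**Lemma 11.** *Given a bounded semialgebraic $X\subseteq\mathbb R^n$, one can compute finitely many patches whose shadows are pairwise disjoint and have union $X$, up to a null set.*

*Proof.* A semialgebraic set is null if and only if its interior is empty. So all required properties of a given list of pairs $(P,f)$ are first-order and can be checked. It therefore suffices to show that a suitable list exists, since one can then be found by enumeration.

*Resolution.* Let $\Phi$ be the product of the non-zero polynomials in the description of $X$. By Hironaka's theorem [9], there is a smooth irreducible variety $M$ over $\mathbb Q$, closed in some $\mathbb A^n\times\mathbb P^m$, with two properties:

- the projection $M\to\mathbb A^n$ is an isomorphism over $\{\Phi\neq0\}$;
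- the zero set of $\Phi$ on $M$ is a union of smooth divisors $E_1,\dots,E_s$, defined over $\mathbb Q$, that meet transversally.

The functions $w_iw_j/\sum_lw_l^2$ embed the complement of the quadric $\sum_lw_l^2=0$ in $\mathbb P^m$ as a closed subvariety of some $\mathbb A^c$. This complement contains all real points, and their image is bounded. So, without losing real points, we may regard $M$ as a smooth closed subvariety of $\mathbb A^n\times\mathbb A^c$ of codimension $c$.

From now on we consider real points only. The set $M'$ of points of $M$ that lie over the closure of $X$ is compact.

*Local description.* Let $a\in M'$. By smoothness, there are polynomials $P_1,\dots,P_c$ that vanish on $M$ and have independent gradients at $a$. They define $M$ near $a$. Each $E_j$ through $a$ is cut out of $M$ near $a$ by a polynomial $e_j$. By transversality, these $e_j$ are part of a local analytic coordinate system of $M$ centred at $a$.

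Choose an open coordinate box $O$ around $a$ on which all this holds and which misses the other divisors. An *orthant* of $O$ is a subset on which the $e_j$ have prescribed non-zero signs. An orthant is connected, and $\Phi$ has no zero on it. Hence it projects injectively, either into $X$ or into the complement of $X$. The projection is a local diffeomorphism there, so $D$ has constant non-zero sign on the orthant.

Choose an open ball in $\mathbb R^{n+c}$ with rational centre that contains $a$ and whose closure meets $\{P=0\}$ only inside $O$.

*Making the pieces disjoint.* Finitely many such balls $B_1,\dots,B_b$ cover $M'$, and they still do if their radii are slightly decreased. We decrease them one after another. We choose the squared radius of $B_i$ to be rational, and to be a regular value of the squared distance from its centre on every intersection of $M$ with some of the divisors and some of the earlier spheres. By induction, these intersections are transversal and hence smooth. By the semialgebraic Sard theorem [3], only finitely many values are excluded.

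Let $h_i$ be the squared radius of $B_i$ minus the squared distance from its centre. For each $i$, and each orthant of the $i$-th box that projects into $X$, we form a pair $(P,f)$.

- The tuple $P$ is the one belonging to that box, with $P_1$ negated if necessary so that $D>0$ on the orthant.
- The tuple $f$ consists of $h_i$, of $-h_1,\dots,-h_{i-1}$, and of the polynomials $\pm e_j$ that define the orthant.

Condition (P1) holds by the choice of the balls and their radii. Condition (P2) holds because $S^\circ$ lies in the orthant.

The sets $S^\circ$ are pairwise disjoint subsets of $M\cap\{\Phi\ne0\}$, on which the projection is injective. So the shadows are disjoint subsets of $X$. They cover $X$ except for zeros of $\Phi$ and projections of the sets $M\cap\{h_i=0\}$. These exceptional sets have dimension less than $n$. ∎

### A.2 Integrals over Closed Manifolds

Let $G=(G_1,\dots,G_e)$ be polynomials on $\mathbb R^N$ with $1\le e<N$. Call $G$ *regular* if its real zero set $Z$ is compact and its Jacobian matrix $G'(p)$ has rank $e$ at each $p\in Z$.

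The *Leray measure* $\lambda$ on $Z$ is the density that assigns to a tangent frame $v_1,\dots,v_{N-e}$ at $p$ the value
$$|\det(v_1,\dots,v_{N-e},E)| ,$$
where $E$ is any $N\times e$ matrix with $G'(p)E=\mathrm{Id}$. The choice of $E$ is irrelevant, since the columns of two choices differ by tangent vectors.

**Lemma 12.** *Given a regular $G$ and a polynomial $g$, one can compute a cube integral equal to $\pi^e\int_Zg\,d\lambda$.*

*Proof.* We may assume $Z\neq\emptyset$. On the open set $U=\{p\in\mathbb C^N:G_1(p)\cdots G_e(p)\ne0\}$ consider
$$\Omega=\frac{g\;dp_1\wedge\dots\wedge dp_N}{G_1\cdots G_e}.$$
This form is holomorphic of top degree, hence closed.

*The residue formula.* We first derive Leray's formula in the shape we need. For $p\in Z$ let $E(p)=G'^{\mathsf T}(G'G'^{\mathsf T})^{-1}$. Orient $Z$ by the sign of $\det(v_1,\dots,v_{N-e},E(p))$, so that $\lambda$ becomes a volume form. Give the compact $N$-manifold $Y=Z\times\mathbb T^e$ the product orientation, and define
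$$T_\varepsilon:Y\to\mathbb C^N,\qquad(p,w)\mapsto p+\varepsilon E(p)w .$$

Uniformly on $Y$ we have $G\circ T_\varepsilon=\varepsilon w+O(\varepsilon^2)$. So there is a rational $\varepsilon_0>0$ such that $T_\varepsilon(Y)\subseteq U$ for all $0<\varepsilon\le\varepsilon_0$. This property is first-order, so we can find such an $\varepsilon_0$. Moreover,
$$T_\varepsilon^*(dp_1\wedge\dots\wedge dp_N)=\varepsilon^e\big(\lambda\wedge dw_1\wedge\dots\wedge dw_e+O(\varepsilon)\big).$$
By Stokes' theorem, $\int_YT_\varepsilon^*\Omega$ does not depend on $\varepsilon\in(0,\varepsilon_0]$. Letting $\varepsilon\to0$ and writing $T=T_{\varepsilon_0}$, we obtain
$$\int_YT^*\Omega=(2\pi i)^e\int_Zg\,d\lambda. \tag{5}$$

*Making the cycle piecewise affine.* Compute a semialgebraic triangulation $h:|\mathcal K|\to Y$, see [3]. Orient each $N$-simplex in agreement with $Y$. This is effective: $h$ is a local diffeomorphism outside a set of lower dimension, so the orientation can be read off from its derivative at a suitable point.

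Compute a rational $\delta>0$ smaller than the distance from $T(Y)$ to the complement of $U$. Subdivide $\mathcal K$ until the image of each simplex under $T\circ h$ has diameter less than $\delta/3$. Send each vertex to a point of $\mathbb Q(i)^N$ within distance $\delta/3$ of its image, and extend affinely to a map $\psi$ on $|\mathcal K|$.

The maps $\psi$ and $T\circ h$ differ everywhere by less than $\delta$. So the straight-line homotopy between them stays in $U$. As $\Omega$ is closed, the left-hand side of (5) equals the sum of the integrals of $\psi^*\Omega$ over the oriented $N$-simplices.

*Passing to a cube.* The polynomial map
$$(t_1,\dots,t_N)\mapsto\big(t_1,\ (1-t_1)t_2,\ \dots,\ (1-t_1)\cdots(1-t_{N-1})t_N\big)$$
sends $[0,1]^N$ onto the standard simplex and is a diffeomorphism on the interior. Use it to parametrise each simplex, rescale to $[-1,1]^N$, and add the integrands. This expresses (5) as the integral over $[-1,1]^N$ of a rational function with coefficients in $\mathbb Q(i)$. Its denominator has no zero on the closed cube, because $\psi$ maps into $U$.

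Divide by $(2i)^e$, multiply numerator and denominator by the conjugate of the denominator, and take the real part. The result is the required cube integral. ∎

### A.3 Proof of Proposition 8

Cube integrals are closed under products and rational linear combinations, and they include $\pi$. By Lemma 11, it therefore suffices to treat the volume $v_0$ of the shadow of one patch $(P,f)$.

Introduce variables $u_j,v_j$ for $1\le j\le k$. Let $G$ consist of $P_1,\dots,P_c$ and the polynomials $u_j^2+v_j^2-f_j$. Its zero set $Z$ lies over $S$ and is compact.

We check that $G$ is regular. Consider a linear relation among its gradients at a point of $Z$. If $f_j>0$ there, then $(u_j,v_j)\ne(0,0)$. These variables occur in only one polynomial of $G$, so its coefficient in the relation is zero. The remaining coefficients are zero by (P1).

The part of $Z$ over $S\setminus S^\circ$ has lower dimension and is null. Over $S^\circ$, replace $(u_j,v_j)$ by $s_j=u_j^2+v_j^2$ and the polar angle $\theta_j$. Lebesgue measure becomes $2^{-k}\,dx\,dy\,ds\,d\theta$. The Jacobian matrix of $G$ with respect to $(y,s)$ is block triangular, with determinant $D>0$. Hence $\lambda=2^{-k}D^{-1}\,dx\,d\theta$ on this part of $Z$.

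By (P2), this part is parametrised bijectively by $x$ in the shadow and $\theta\in[0,2\pi)^k$. Therefore
$$\int_ZD\,d\lambda=2^{-k}(2\pi)^k\,v_0=\pi^kv_0 .$$
Lemma 12, with $g=D$ and $e=c+k$, now yields a cube integral equal to $\pi^{c+2k}v_0$. ∎
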